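# The Baker–Akhiezer matrix for Hitchin systems of types B, C, D: a correction and a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sheinman's inverse scattering method for orthogonal and symplectic Hitchin systems rests on an existence and uniqueness theorem for a group-valued Baker–Akhiezer matrix. We show that this theorem is false as printed. We then prove a corrected version, for all three types, by writing the matrix as a product of three explicit factors. The proof needs no orthogonalization and no dimension count, and the pole divisor is arbitrary. We also show that the corrected matrix recovers the Lax pair.

## 1. Introduction

### Setting

Let $G\subset SL(d,\mathbb C)$ be $SO(2n+1)$, $Sp(2n)$ or $SO(2n)$ (types B, C, D), with Lie algebra $\mathfrak g$. Put $j'=d+1-j$. Put $\epsilon=-1$ in type C and $\epsilon=1$ otherwise. The invariant form has $\langle e_j,e_{j'}\rangle=1$ for $j\le j'$ and $\langle e_j,e_{j'}\rangle=\epsilon$ for $j>j'$. All other pairings of basis vectors vanish.

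The Cartan subalgebra $\mathfrak h$ consists of the matrices $\Lambda=\operatorname{diag}(\lambda_j)$ with $\lambda_{j'}=-\lambda_j$. Put
$$R(x)=\prod_{j\le n}(x^2-\lambda_j^2)=x^{2n}+r_1x^{2n-2}+\dots+r_n,\qquad p=i^n\lambda_1\cdots\lambda_n,$$
so that $p^2=r_n$. The *basic invariants* are $r_1,\dots,r_n$, with $p$ replacing $r_n$ in type D. An element of $\mathfrak g$ is *regular* if its centralizer has dimension $n$.

Let $\Sigma$ be a compact Riemann surface of genus $g$. Let $D=\sum m_PP>0$ be a divisor with support $\Pi$, and let $w$ be a local parameter at $P\in\Pi$. Hitchin systems are the case where $D$ is canonical.

A spectral curve is given by making each basic invariant of degree $k$ a rational function on $\Sigma$ with divisor $\ge -kD$. This defines $\Lambda(q)$ up to the Weyl group. We assume that the curve $R=0$ is reduced. As in [S, Theorem 2.4 and §3.2], we assume general position at $\Pi$. Precisely, $w^{m_P}\Lambda$ is regular at each $P\in\Pi$, and hence holomorphic near $P$.

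Let $\pi:X\to\Sigma$ be the normalization of $R=0$, let $\hat g$ be its genus, and let $\sigma$ be the involution $\lambda\mapsto-\lambda$. Write $Q_j=(q,\lambda_j(q))$. In type B, the point $Q_{n+1}$ lies on an additional *zero sheet* $\lambda=0$. Let $\Delta\subset\Sigma\setminus\Pi$ be the finite set where two of the $\lambda_j$ coincide.

Finitely many times $t_a$ are given, each attached to a point $P_a\in\Pi$, an integer $m_a$ and an invariant polynomial $\chi_a$. They define the $\mathfrak h$-valued germs
$$\xi_P=\sum_{a:\,P_a=P}t_a\,w^{-m_a}\nabla\chi_a(\Lambda).$$

*Tyurin data* $\tau$ consist of a finite set $\Gamma\subset\Sigma\setminus\Pi$ and germs
$$\tau_\gamma=(z-z_\gamma)^{h_\gamma},\qquad h_\gamma=u(z)\,h\,u(z)^{-1}\qquad(\gamma\in\Gamma).$$
Here $u$ is holomorphic and $G$-valued, and all roots take integer values on $h\in\mathfrak h$ (see [S, §2.1 and Theorem 4.2]). We set $\tau_q=1$ for $q\notin\Gamma$. The data are *integral* if each $h$ has integer entries, and *constant* if each $u$ is constant.

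### Previous results

For $GL(n)$, the inverse problem was solved by Krichever [K2] using the Baker–Akhiezer functions of [K1]. For types B, C, D, the main theorem of [S], Theorem 4.1, asserts the following.

> For a non-special positive divisor $D_p$ of degree $\hat g+d-1$, there is a unique vector function $\psi$ on the spectral curve which, together with $\hat\Psi=(\psi(Q_1),\dots,\psi(Q_d))$, satisfies:
>
> **(BA1)** $\hat\Psi$ is $G$-valued.
>
> **(BA2)** $\hat\Psi e^{\xi_P}$ is holomorphic and invertible at each $P\in\Pi$.
>
> **(BA3)** $\psi$ is meromorphic away from $\Pi$, and $(\psi)+D_p\ge0$ away from $\Pi\cup\Gamma$.
>
> **(BA4)** $\tau_\gamma^{-1}\hat\Psi$ is holomorphic and invertible at each $\gamma\in\Gamma$.

The argument in [S] is a Riemann–Roch count with flag conditions, followed by orthogonalization. I know of no other proof. The later survey [SW, Introduction] says that for simple groups the moving poles make the method "inapplicable, at least in the currently known form".

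### What is new

**The printed statement is false, so it cannot be proved as it stands** (Proposition 1). Theorem 2 is a corrected statement. It keeps the four conditions and differs in three ways.

1. The columns of $\hat\Psi$ are divided by explicit time-independent square roots. In type C, $\psi$ is defined up to sign.
2. Prescribed Tyurin data may need additional points. The theorem says exactly when they do not.
3. Uniqueness holds up to automorphisms of the Tyurin data, and refers to a sharper form of (BA3).

The proof is in Section 4. It uses only the scalar theta-function formula and approximation by rational functions. Theorem 4 then recovers the Lax pair, as in [S, Theorem 4.2], and adds a converse.

The ingredients have precedents. The vector $v$ in Lemma 3 is an explicit form of the companion construction of Hameister and Ngô [HN]. Divisors $E-\sigma E$ are classical for Prym varieties [M], which describe the Hitchin fibres [H]. Twisting one Higgs field by its centralizer is the viewpoint of [DG, N]. Square-root normalization at branch points occurs in Korotkin's work [Kor].

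## 2. The printed statement is false

**Proposition 1.** Let $\hat\Psi=(\psi(Q_1),\dots,\psi(Q_d))$, as in [S]. The following hold for all times and all Tyurin data.

(i) If $\pi$ is ramified over $q_0$ and $D_p$ has no point over $q_0$, then (BA1)–(BA4) have no solution.

(ii) Take a general Hitchin spectral curve with $g\ge2$ and $n\ge5$, and a general $D_p$ of degree $\hat g+d-1$. Then there is no solution even if (BA1) is required only at general points and only after rescaling the columns.

*Proof.* Put $\beta(Q)=\langle\psi(Q),\psi(\sigma Q)\rangle$ on $X$. Under either form of (BA1), we have $\beta\not\equiv0$ and
$$\langle\psi(Q'),\psi(\sigma Q)\rangle=0$$
for distinct points $Q,Q'$ of a general fibre.

By (BA3) or (BA4), $\tau_{q_0}^{-1}\psi$ is bounded near the fibre over $q_0$. So it has a limit at each point of that fibre, up to sign if $\tau_{q_0}$ is two-valued. Also, $\tau_{q_0}$ preserves the form. Letting $Q$ and $Q'$ tend to a ramification point shows that $\beta$ vanishes there. But (BA1) says $\beta=\pm1$. This proves (i).

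In (ii), the ramification divisor $\mathcal R$ is reduced and $D_p$ avoids the branch fibres. The function $\beta$ is holomorphic over $\Pi\cup\Gamma$, because the exponentials and the factors $\tau_\gamma$ cancel in the pairing. Hence $(\beta)\ge\mathcal R-D_p-\sigma D_p$. So $D_p+\sigma D_p-\mathcal R$ is equivalent to an effective divisor. By Riemann–Hurwitz, its degree is
$$4ng+2(d-2n)\le4ng+2.$$

Effective classes of this degree form a variety of dimension at most $4ng+2$. As $D_p$ varies, the classes of $D_p+\sigma D_p$ fill an irreducible variety whose dimension is the genus of $X/\sigma$. That curve is an $n$-sheeted cover of $\Sigma$ with $n(n-1)(4g-4)$ simple ramification points. Its genus is therefore $n(2n-1)(g-1)+1>4ng+2$, and a general $D_p$ fails. ∎

For a concrete counterexample, take $G=Sp(2)$ and a curve $\lambda^2+r_1=0$ where $r_1$ has a simple zero. Part (i) applies to every non-special $D_p$ avoiding that fibre.

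The gap in [S] is that the orthogonalization has functions on $\Sigma$ as coefficients, so it does not preserve (BA3).

## 3. The corrected theorem

Define $F$ and $\ell$ as follows.

| Type | $F(x)$ | $\ell$ |
|---|---|---|
| B | $xR(x)$ | $2n$ |
| C | $R(x)$ | $2n-1$ |
| D | $R(x)/x$ | $2n-2$ |

Fix a rational function $f$ on $\Sigma$ with $\operatorname{ord}_Pf=m_P$ for all $P\in\Pi$. Its other zeros and poles can be kept away from any given finite set.

**The matrix of a vector function.** We consider $\mathbb C^d$-valued functions $\psi$ on $X$, and on the zero sheet in type B, such that $f^{\ell/2}\psi$ is single-valued and meromorphic away from $\Pi$. In types B and D this just says that $\psi$ is. The *normalized matrix* of $\psi$ is
$$\hat\Psi=\Big(\frac{\psi(Q_1)}{s_1},\dots,\frac{\psi(Q_d)}{s_d}\Big),\qquad s_j=s_{j'}=\sqrt{F'(\lambda_j)}\quad(j\le n). \tag{1}$$
In type B we take $s_{n+1}=p$, which is a square root of $F'(0)$. A quotient $\hat\Psi_1\hat\Psi_2^{-1}$ of normalized matrices depends neither on the numbering of the sheets nor on the square roots.

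**The divisor.** Let $D_p$ be any divisor on $X$. For $q\notin\Pi$, fix a local equation $\delta_q$ of $D_p$ along $\pi^{-1}(q)$, with $\delta_q=1$ for almost all $q$. As usual on a singular curve, these equations are part of the data. Their choice is immaterial for $q\notin\Delta$.

For a function $\delta$ on part of $X$, write $\delta^\sigma=\delta\circ\sigma$ and
$$[\delta]=\operatorname{diag}\big((\delta/\delta^\sigma)(Q_j)\big),$$
where $\delta/\delta^\sigma=1$ on the zero sheet. **This matrix always lies in $G$**, and $[\delta\delta']=[\delta][\delta']$.

Let $\mathcal A_q$ be the span, over the holomorphic germs at $q$, of $1,\lambda,\dots,\lambda^\ell$ and, in type D, also $p/\lambda$. In types B and C these are the holomorphic germs on the curve $F=0$ along the fibre. In type D the extra function $p/\lambda$ is bounded, and it separates the branches at nodes on $\lambda=0$.

**Definition.** A normalized matrix $\hat\Psi$ is a *Baker–Akhiezer matrix* for $\tau$ if:

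- **(W1)** $\hat\Psi$ is $G$-valued;
- **(W2)** $\hat\Psi e^{\xi_P}$ is holomorphic at each $P\in\Pi$;
- **(W3)** for each $q\notin\Pi$, the components of $(\delta_q/\delta_q^\sigma)\,\tau_q^{-1}\psi$ lie in $\mathcal A_q$.

Holomorphic $G$-valued germs are invertible, so (W1) and (W2) give (BA1) and (BA2). Away from $\Gamma$, (W3) gives $(\psi)\ge\sigma D_p-D_p$, which implies (BA3) for positive $D_p$. At a Tyurin point outside $\Delta\cup\pi(D_p)$, (W3) is (BA4).

A *morphism* $\tau\to\tau'$ is a rational $d\times d$ matrix $C$ on $\Sigma$ such that $(\tau'_q)^{-1}C\tau_q$ is holomorphic at every $q\in\Sigma$. Finding all morphisms is a finite linear problem. An *isomorphism* is a $G$-valued morphism. For integral data, this is an isomorphism of the $G$-bundles that the data define.

**Theorem 2.** Let the divisor $D_p$ and the times be arbitrary.

(a) *Existence.* Prescribe any constant integral Tyurin data, away from the zeros and poles of $f$. After adding finitely many Tyurin points, a Baker–Akhiezer matrix exists. If nothing is prescribed, one is
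$$\boxed{\ \hat\Psi=f^{h_0}\,S(\Lambda)\,[\phi]\ } \tag{2}$$
where $h_0$ and $S$ are given by Lemma 3, and $\phi$ is a scalar Baker–Akhiezer function with halved exponents.

(b) *Uniqueness.* Let $\hat\Psi$ be a Baker–Akhiezer matrix for $\tau$, and let $\tau'$ be any Tyurin data. The solutions of (W2) and (W3) for $\tau'$ are exactly the matrices $C\hat\Psi$, where $C:\tau\to\tau'$ is a morphism. Consequently:

- A Baker–Akhiezer matrix for $\tau'$ exists if and only if $\tau'\cong\tau$. It is unique up to automorphisms of $\tau'$.
- If $\tau$ has only scalar endomorphisms, then $\hat\Psi$ is unique up to sign. The linear conditions (W2) and (W3) alone then determine it up to a constant factor.

## 4. Proof of Theorem 2

**Lemma 3.** There is a vector $v(x)$ with the following properties.

(i) Its components are obtained from $1,x,\dots,x^\ell$ (and $p/x$ in type D) by a matrix that is polynomial in the basic invariants and has constant nonzero determinant.

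(ii) The matrix $S(\Lambda)$ with columns $v(\lambda_j)/s_j$ is $G$-valued and locally holomorphic on the regular part of $\mathfrak h$.

(iii) $S(c\Lambda)=c^{h_0}S(\Lambda)$ for compatible square roots, where $h_0\in\mathfrak h$ has entries in $\ell/2+\mathbb Z$.

*Proof.* Write
$$b(x,y)=\frac{F(x)-F(-y)}{x+y}=\sum_{k+l\le\ell}b_{kl}x^ky^l\quad\Big(+\ \frac{p^2}{xy}\ \text{ in type D}\Big).$$
Since $F(-y)=-\epsilon F(y)$, we have $b_{lk}=\epsilon b_{kl}$. Since $F$ is monic, $b_{k,\ell-k}=(-1)^{\ell-k}$.

Group the monomials by their smaller exponent. That is, for $0\le k<\ell/2$ put
$$v_{k+1}=x^k,\qquad v_{d-k}=\tfrac12b_{kk}x^k+\sum_{l>k}b_{kl}x^l.$$
The remaining components are
$$v_{n+1}=(ix)^n\ \text{ in type B},\qquad v_n,\,v_{n+1}=\frac{(ix)^{n-1}\pm ip/x}{\sqrt2}\ \text{ in type D}.$$
They account for the remaining terms $(-xy)^{\ell/2}$ and $p^2/xy$. Thus
$$\langle v(x),v(y)\rangle=b(x,y).$$
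Property (i) holds because $v_{d-k}$ has degree $\ell-k$ and leading coefficient $\pm1$.

When the $\lambda_j$ are distinct, $b(\lambda_j,\lambda_k)$ equals $F'(\lambda_j)$ if $k=j'$ and vanishes otherwise. So $S$ preserves the form. For every regular $\Lambda$ the $s_j$ are nonzero and $S$ is locally holomorphic. In type D this uses that $p/\lambda_j$ is a polynomial in $\Lambda$ and that $F'(\lambda_j)=2\prod_{k\le n,\,k\ne j}(\lambda_j^2-\lambda_k^2)$.

The function $\det S=\pm1$ is single-valued, hence constant on the connected regular set. It equals $1$ in type C. If it equals $-1$, change the sign of $v_{n+1}$ in type B, or exchange $v_n$ and $v_{n+1}$ in type D. This proves (ii).

Finally, $v_j$ is homogeneous in $(x,\Lambda)$ of an integer degree $k_j$, with $k_j+k_{j'}=\ell$. Each $s_j$ has degree $\ell/2$. So (iii) holds with $h_0=\operatorname{diag}(k_j-\ell/2)$. ∎

By (i), the components of $v(\lambda)$ generate $\mathcal A_q$. Hence (W2) and (W3) say exactly that
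$$\hat\Psi=\Psi_P\,e^{-\xi_P}\quad(P\in\Pi),\qquad \hat\Psi=\tau_q\,\Psi_q\,S\,[\delta_q]^{-1}\quad(q\notin\Pi), \tag{3}$$
with $\Psi_P$ and $\Psi_q$ holomorphic. In the rest of this section, $z$ is a local parameter vanishing at the point under discussion.

### Existence

Near $\pi^{-1}(P)$, define $\eta(Q_j)=(\xi_P)_{jj}$ and $\delta_P=e^{\eta/2}$. Since $\eta^\sigma=-\eta$, we have $[\delta_P]=e^{\xi_P}$.

On each component of $X$ take the classical function [K1]
$$\phi_0(Q)=\exp\Big(\int^Q\Omega\Big)\,\frac{\theta(A(Q)+U+Z)}{\theta(A(Q)+Z)}.$$
Here $\Omega$ has zero $a$-periods, has the principal parts of $-\frac12d\eta$ over $\Pi$, and is holomorphic elsewhere. Its vector of $b$-periods is $2\pi iU$. The map $A$ is the Abel map, and $Z$ is chosen so that neither theta factor vanishes identically. The multipliers of the two factors cancel, so $\phi_0$ is single-valued. Each $\phi_0\delta_q$, including those with $q\in\Pi$, is a nonzero meromorphic germ.

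Let $B\subset\Sigma$ be a finite set containing $\Pi$, $\Delta$, the zeros and poles of $f$, the points where $\delta_q\ne1$, and the prescribed Tyurin points. A rational function can be given any finite Laurent jets at finitely many points. So for any $N$ there is a rational multiple $\phi$ of $\phi_0$ with
$$\phi\,\delta_q=1+O(z^N)\quad\text{over every }q\in B.$$

The matrix (2) is the normalized matrix of $\psi=(\phi/\phi^\sigma)f^{h_0}v(\lambda)$. It is $G$-valued because each factor is. We check (3) at the three kinds of points.

**At $P\in\Pi$.** By Lemma 3(iii),
$$\hat\Psi=S(f\Lambda)\,[\phi\delta_P]\,e^{-\xi_P}.$$
The first two factors are holomorphic, because $f\Lambda$ is regular at $P$ and $\phi\delta_P$ is a unit.

**At $q\in B\setminus\Pi$.** Write
$$\hat\Psi=f^{h_0}\cdot\big(S[\phi\delta_q]S^{-1}\big)\cdot S[\delta_q]^{-1}.$$
The middle factor is single-valued. Since $S^{\pm1}$ grow at most like a fixed power of $1/|z|$, it tends to $1$ when $N$ is large. It is therefore holomorphic. So (3) holds with $\tau_q=z^{kh_0}$, where $k=\operatorname{ord}_qf$.

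**At $q\notin B$.** Both $S$ and $u=f^{h_0}S$ are holomorphic. The matrix $[\phi]$ is $z^h$ times a holomorphic diagonal element of $G$, where $h\in\mathfrak h$ has integer entries. So (3) holds with $\tau_q=uz^hu^{-1}$. Here $h=0$ except under the finitely many zeros and poles of $\phi$.

This proves (a) when nothing is prescribed. So far $\tau_\gamma=1$ at each prescribed point $\gamma$, and we insert these points one at a time.

Choose a rational function $f_\gamma$ on $\Sigma$ with a simple zero at $\gamma$. Require it to equal $1$ to high order at all other points of $B$ and at all current Tyurin points. Replace $\hat\Psi$ by $f_\gamma^{h_\gamma}\hat\Psi$. At those other points $\tau_q^{-1}f_\gamma^{h_\gamma}\tau_q$ is holomorphic, so (3) persists. At every remaining point, including $\gamma$, (3) holds with $\tau_q=z^{kh_\gamma}$, where $k=\operatorname{ord}_qf_\gamma$. This proves (a).

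### Uniqueness

Let $\hat\Psi'$ satisfy (W2) and (W3) for $\tau'$. The quotient $C=\hat\Psi'\hat\Psi^{-1}$ is single-valued. By (3),
$$(\tau_q')^{-1}C\tau_q=\Psi'_q\Psi_q^{-1}\qquad\text{at every }q\in\Sigma.$$
The right side is holomorphic because $\Psi_q$ is $G$-valued. So $C$ is rational and is a morphism. Conversely, if $C$ is a morphism, then $C\hat\Psi$ is the normalized matrix of $C\psi$ and satisfies (3) for $\tau'$.

Finally, $C\hat\Psi$ is $G$-valued exactly when $C$ is, and the only possible scalars in $G$ are $\pm1$. This proves (b). ∎

**Remarks.**

1. If $f$ has no zeros or poles on $(\Delta\cup\pi(D_p))\setminus\Pi$, then the added points avoid this set. So (BA4) holds at them as printed.
2. Added points cannot always be avoided. The empty data are not isomorphic to one-point data $z^h$ with $0\ne h\in\mathfrak h$ integral. Indeed, the row of $C$ belonging to a positive entry of $h$ would be holomorphic on $\Sigma$ and vanish at a point, so it would be zero. By (b), at most one of these two data admits a solution.
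3. There is no conflict with Proposition 1(ii). The $s_j$ have poles over $\Pi$, and (W2) is imposed after dividing by them.

## 5. Recovering the Lax pair

This section is not needed for Theorem 2. It shows that the corrected matrix solves the inverse problem posed in [S].

Let $t=t_a$ be one of the times. Let $\tau(t)$ be Tyurin data with $z_\gamma$ and $u$ holomorphic in $t$ and with $h$ fixed. Put $N_P(L)=w^{-m_a}\nabla\chi_a(L)$ if $P=P_a$, and $N_P=0$ otherwise.

A *Lax pair for $\tau(t)$* consists of rational $\mathfrak g$-valued functions $L,M$ with $\dot L=[L,M]$, such that the following are holomorphic, jointly with $t$:
$$\begin{aligned}&\tau_q^{-1}L\tau_q, &&\tau_q^{-1}(M\tau_q+\dot\tau_q) &&(q\notin\Pi),\\ &w^{m_P}L, &&M-N_P(L) &&(P\in\Pi).\end{aligned} \tag{4}$$
The conditions on $L$ are those of [S]. The condition on $M$ at $\gamma$ expresses the motion of the Tyurin data. It gives the form required in [S]:
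$$M=\frac{\dot z_\gamma h_\gamma}{z-z_\gamma}+\tau_\gamma\,O(1)\,\tau_\gamma^{-1}+O(1).$$

**Theorem 4.** (a) Let $\hat\Psi(t)$ be Baker–Akhiezer matrices for $\tau(t)$ and a fixed $D_p$, with the factors in (3) holomorphic in $t$. Then
$$L=\hat\Psi\Lambda\hat\Psi^{-1},\qquad M=-\partial_t\hat\Psi\cdot\hat\Psi^{-1} \tag{5}$$
is a Lax pair for $\tau(t)$.

(b) Conversely, let $(L,M)$ be a Lax pair for integral data $\tau(t)$, with the given basic invariants. Suppose that at $t=0$ the value of $\tau_q^{-1}L\tau_q$ is regular at every $q\notin\Pi$. In type C, suppose also that $\deg D$ is even, and choose $f$ with even orders outside $\Pi$. Then there is a divisor $D_p$ such that, for small $t$, the pair has the form (5) with $\hat\Psi(t)$ a Baker–Akhiezer matrix for $\tau(t)$. The other times are zero.

In type C such an $f$ exists because $D\sim2D'$ for some $D'$ disjoint from $\Pi$. The parity condition holds for all Hitchin systems.

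The regularity condition is automatic when the discriminant $\prod_\alpha\alpha(\Lambda)$, taken over all roots, has simple zeros. Indeed, the discriminant of $Y\in\mathfrak g$ is the sum of the principal minors of $\operatorname{ad}Y$ of size $\dim\mathfrak g-n$. The rank of $\operatorname{ad}Y$ is even, so it drops by at least two at a non-regular point. These minors then vanish to second order.

*Proof of (a).* Multiplication by $\lambda$ preserves the span of the functions in Lemma 3(i) over the polynomials in the basic invariants $r$. Hence $K(r)=S\Lambda S^{-1}$ is polynomial in $r$.

The functions (5) are single-valued and $\mathfrak g$-valued, and differentiation gives $\dot L=[L,M]$. By (3) and the equivariance of $\nabla\chi_a$, the four expressions in (4) equal
$$\Psi_qK\Psi_q^{-1},\qquad-\dot\Psi_q\Psi_q^{-1},\qquad\Psi_P\,w^{m_P}\Lambda\,\Psi_P^{-1},\qquad-\dot\Psi_P\Psi_P^{-1}.$$
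All are holomorphic. ∎

*Proof of (b).* We use three classical results.

- **Kostant [Ko].** The map $\mathfrak g\to\mathbb C^n$ given by the basic invariants is a submersion exactly at the regular elements. Regular elements with equal invariants are conjugate.
- **Tsen** (see [Se, Ch. X]). Every element of the function field of a complex curve is a norm from any given quadratic extension.
- **Hilbert 90** (see [Se, Ch. X]). In a quadratic extension with involution $\sigma$, every element of norm one has the form $\delta^\sigma/\delta$.

The last two statements are trivial for split extensions.

*Step 1: local eigenvectors at $t=0$.* The map $K$ is a section of the map of invariants. By Kostant's theorem, $(u,r)\mapsto uK(r)u^{-1}$ is therefore a submersion onto the regular elements. So holomorphic germs of regular elements lift through it.

Apply this to $\tau_q^{-1}L\tau_q$ for $q\notin\Pi$, and to $fL$ at $P\in\Pi$. We obtain holomorphic $G$-valued germs $u_q,u_P$ such that
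$$\psi_q=\tau_qu_qv(\lambda),\qquad\psi_P=u_Pf^{h_0}v(\lambda)$$
are eigenvectors of $L$ with eigenvalue $\lambda$. Each satisfies $\langle\psi_q,\psi_q^\sigma\rangle=F'(\lambda)$.

*Step 2: a global eigenvector at $t=0$.* Let $y$ be a rational eigenvector of $L$ on $X$ with eigenvalue $\lambda$, nonzero on each component. Eigenvectors whose eigenvalues have nonzero sum are orthogonal. So $\beta=\langle y,y^\sigma\rangle$ is nonzero on each component.

Both $\beta$ and $F'(\lambda)$ are multiplied by $\epsilon$ under $\sigma$. By Tsen's theorem, $f^\ell F'(\lambda)/\beta=cc^\sigma$ for some rational $c$. Then $\psi=f^{-\ell/2}cy$ satisfies $\langle\psi,\psi^\sigma\rangle=F'(\lambda)$.

Over every $q\in\Sigma$, the scalar ratio of $\psi$ to $\psi_q$ has norm one. It is a single-valued meromorphic germ, by the integrality of $\tau$ and the choice of $f$. By Hilbert 90, $\psi=(\delta_q^\sigma/\delta_q)\psi_q$ for some meromorphic germ $\delta_q$.

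In type B, set $\psi=\psi_q$ on the zero sheet. These definitions agree on overlaps, because an element of $SO(2n+1)$ is determined by $2n$ of its columns. Thus
$$\hat\Psi=\tau_qu_qS[\delta_q]^{-1}\quad(q\notin\Pi),\qquad\hat\Psi=u_PS(f\Lambda)[\delta_P]^{-1}\quad(P\in\Pi).$$

Multiply $\psi$ by $c_1/c_1^\sigma$, where $c_1$ is rational and has the same orders as the $\delta_P$ over $\Pi$. This replaces every $\delta_q$ by $\delta_q/c_1$ and makes $\hat\Psi$ holomorphic at $\Pi$. At almost all other points $\hat\Psi$ and $S$ are holomorphic, and we may take $\delta_q=1$ there. The $\delta_q$ now define $D_p$, and $\hat\Psi(0)=\hat\Psi$ satisfies (3).

*Step 3: evolution.* Solve $\dot Y=-MY$ with $Y(0)=1$, away from $\Pi$ and from small discs containing the Tyurin points. Then $Y$ is $G$-valued and $L(t)=YL(0)Y^{-1}$. Consider
$$\tau_q(t)^{-1}Y\tau_q(0)\qquad\text{and}\qquad Ye^{tN_P(L(0))}.$$
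These solve $\dot Z=-HZ$ with $Z(0)=1$, where $H$ is $\tau_q^{-1}(M\tau_q+\dot\tau_q)$ and $M-N_P(L)$ respectively. By (4), both extend holomorphically over the omitted discs and points. Hence $\hat\Psi(t)=Y\hat\Psi(0)$ satisfies (3) and (5). ∎

Together, Theorems 2 and 4 give the reconstruction. Form the explicit matrix (2) from the spectral data. Solve the linear system for morphisms from its Tyurin data to the given data $\tau(t)$, and take a $G$-valued solution $C(t)$. Then, up to automorphisms of $\tau(t)$,
$$L(t)=C(t)\,f^{h_0}Kf^{-h_0}\,C(t)^{-1}.$$

For (2) itself $C=1$, so $L$ is constant and the Tyurin data carry all the motion. For other solutions, $\tau(t)$ is an input to the reconstruction, as it is in [S]. We do not claim a closed formula for the motion of a prescribed number of Tyurin points.

## References

[DG] R. Donagi, D. Gaitsgory, *The gerbe of Higgs bundles*, Transform. Groups 7 (2002), 109–153.

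[H] N. Hitchin, *Stable bundles and integrable systems*, Duke Math. J. 54 (1987), 91–114.

[HN] T. Hameister, B. C. Ngô, *The companion section for classical groups*, arXiv:2407.00962.

[K1] I. M. Krichever, *Methods of algebraic geometry in the theory of non-linear equations*, Russian Math. Surveys 32:6 (1977), 185–213.

[K2] I. M. Krichever, *Vector bundles and Lax equations on algebraic curves*, Comm. Math. Phys. 229 (2002), 229–269.

[Ko] B. Kostant, *Lie group representations on polynomial rings*, Amer. J. Math. 85 (1963), 327–404.

[Kor] D. Korotkin, *Solution of matrix Riemann–Hilbert problems with quasi-permutation monodromy matrices*, arXiv:math-ph/0306061.

[M] D. Mumford, *Theta characteristics of an algebraic curve*, Ann. Sci. École Norm. Sup. (4) 4 (1971), 181–192.

[N] B. C. Ngô, *Fibration de Hitchin et endoscopie*, Invent. Math. 164 (2006), 399–453.

[S] O. K. Sheinman, *Inverse scattering method for Hitchin systems of types $B_n$, $C_n$, $D_n$, and their generalizations*, arXiv:2007.02654.

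[Se] J.-P. Serre, *Local Fields*, Springer, 1979.

[SW] O. K. Sheinman, B. Wang, *Hitchin systems: some recent advances*, Uspekhi Mat. Nauk 79:4 (2024), 131–168; arXiv:2402.08385.
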